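# Flexibility of surfaces with connected shadows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every continuous map of a torus into Euclidean 3-space is a uniform limit of immersions whose shadows are all connected. Further, connected shadows occur in every regular homotopy class of closed oriented surfaces, in every isotopy class of embedded tori, and on the boundary of a diffeomorphic copy of every compact domain with connected boundary.

## 1. Introduction

Consider a smooth immersion $f\colon M\to\mathbb R^3$ of a closed connected oriented surface, with Gauss map $n$. Light travelling in a direction $u$ leaves in the dark the set
$$S_u:=\{p\in M:\langle n(p),u\rangle>0\},$$
which is called a *shadow*. We say that $f$ has *connected shadows* if $S_u$ is connected for every $u\in\mathbb S^2$. Convex surfaces have this property. By Courant's nodal domain theorem, so does any stable closed surface of constant mean curvature, and H. Wente asked whether the property implies convexity [2], [5].

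M. Ghomi [4] proved that it does when $M$ is a sphere. He also observed that it is shared by thin tubes about skew loops, which exist in every knot class [14]. Later he found an embedded example of each genus [6], and recently he has treated hypersurfaces [7]. These results leave a basic question: *once $M$ is not a sphere, what do connected shadows say about its shape or its position in space?* Our first result is a $C^0$-dense $h$-principle.

**Theorem 1.1.** *Every continuous map of a torus into $\mathbb R^3$ is a uniform limit of smooth immersions with connected shadows. These may be chosen in any prescribed regular homotopy class.*

So the condition which forces a sphere to be convex places no restriction on the approximate shape of an immersed torus.

Next we turn to embeddings. Let an embedded arc meet an embedded surface transversely, and exactly at its two end points. To *attach a handle* along the arc is to replace small disks about these points by a thin tube about the arc. The arc may be knotted, may lie on either side of the surface, and may pass through earlier handles.

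**Theorem 1.2.** *Every surface obtained from an embedded sphere by successively attaching handles is isotopic to a smooth embedded surface with connected shadows. In particular:*

(i) *this holds for every embedded torus, and for every surface which bounds a handlebody in $\mathbb R^3\cup\{\infty\}$;*

(ii) *every compact domain in $\mathbb R^3$ with smooth connected boundary is diffeomorphic to a domain whose boundary has connected shadows.*

This contains the existence theorems of [4] and [6], and shows that connected shadows do not restrict the topology of the enclosed solid. The two constructions together give:

**Theorem 1.3.** *Every immersion of a closed connected oriented surface in $\mathbb R^3$ is regularly homotopic to one with connected shadows.*

*Note 1.4.* Having connected shadows is a two-piece-property of the Gauss map. The two-piece-property of $f$ itself, or tightness, behaves differently: no knotted torus is tight [10], nor is any torus of Arf invariant one [13].

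*Note 1.5.* We do not obtain Theorem 1.1 in higher genus, or Theorem 1.2 for all isotopy classes; see Question 8.1.

Both constructions start from the observation in [4] that the shadows of a tube break only when the light is tangent to its core. For Theorem 1.1 we wind the tube many times about a slowly drifting core, obtained by Gromov's convex integration [8]. This produces many simultaneous breaks, and the main point is to make them occur in a harmless order. For Theorem 1.2 we build a handle which can break each shadow in at most one place.

## 2. Two criteria for connectedness

We allow $u$ to be any nonzero vector, and call any positive multiple of $\langle n,u\rangle$ a *shadow function*. A linear isomorphism $L$ of $\mathbb R^3$ carries $S_u$ to the shadow $S_{Lu}$ of the image surface, with the induced coorientation. Thus having connected shadows is an affine invariant. It is also independent of the sign of $n$.

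**Lemma 2.1.** *Let $I$ be an interval. An open set $S\subset I\times\mathbb S^1$ is connected if it meets each circle $\{t\}\times\mathbb S^1$ in a nonempty connected set.*

*Proof.* A partition of $S$ into two open sets projects to such a partition of $I$. ∎

**Lemma 2.2.** *Let $\sigma$ be a smooth function on a closed surface, whose critical points on $\sigma^{-1}(0)$, if any, are nondegenerate saddles $x_i$. There is a $\delta>0$ with the following property. If $\|\sigma'-\sigma\|_{C^3}<\delta$, then $\sigma'$ has a unique critical point $x_i'$ near each $x_i$, and $\{\sigma'>0\}$ is connected if and only if the following graph is connected. Its vertices are the components of $\{\sigma>0\}$, and whenever $\sigma'(x_i')>0$ an edge joins the components which contain the two positive sectors at $x_i$.*

*The same $\delta$ works for the lift of $\sigma$ to any finite covering. It may be chosen uniformly over a compact family of such functions whose saddles $x_i$ vary continuously.*

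*Proof.* Fix small disks $D_i$ about $x_i$. By the Morse lemma with parameters, $\sigma'=\sigma'(x_i')+XY$ in suitable coordinates on $D_i$. Its positive set meets $\partial D_i$ in two arcs, and each positive point of $D_i$ is joined to one of them. The arcs are joined to each other within $D_i$ exactly when $\sigma'(x_i')>0$. Outside the disks, the zero sets of $(1-s)\sigma+s\sigma'$, $0\le s\le1$, are regular curves transverse to the circles $\partial D_i$. So there the positive sets of $\sigma$ and $\sigma'$ are isotopic. All the smallness conditions used are local and open, which gives the last two assertions. ∎

## 3. Saddle points on a helical torus

Let $T\colon\mathbb R/2\mathbb Z\to\mathbb S^2$ be a smooth embedding with
$$T(t+1)=-T(t).\tag{1}$$
Set $\kappa:=\|T'\|$, $N:=T'/\kappa$, and $B:=T\times N$. Then $N'=-\kappa T+\tau B$ and $B'=-\tau N$ for some function $\tau$. Further $N(t+1)=-N(t)$ and $B(t+1)=B(t)$.

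For $m\ge2$, let $M_m$ be the quotient of the $(t,\theta)$-plane by the translations $(2,2\pi)$ and $(0,2\pi m)$. On this torus define
$$\nu:=\cos\theta\,B(t)+\sin\theta\,N(t),\qquad \sigma_u^0:=\langle\nu,u\rangle .$$
These functions are lifted from the fixed torus $\mathbb R/2\mathbb Z\times\mathbb R/2\pi\mathbb Z$, and
$$\sigma^0_u(t+1,\theta)=\sigma^0_u(t,-\theta).\tag{2}$$
Below, the index $j$ ranges over $\mathbb Z/2m\mathbb Z$.

**Lemma 3.1.** (i) *If $u\in\mathbb S^2$ does not lie on $T$, then $0$ is a regular value of $\sigma_u^0$, and $\{\sigma_u^0>0\}\subset M_m$ is connected.*

(ii) *If $u=T(t_0)$, then the critical points of $\sigma^0_u$ on its zero set are the nondegenerate saddles*
$$x_j:=(t_0,j\pi),\qquad y_j:=(t_0+1,(j+1)\pi).$$
*The components of $\{\sigma_u^0>0\}$ may be labeled $a_j$, $j$ odd, and $b_j$, $j$ even, so that*

- *for odd $j$, both $x_j$ and $y_j$ join $a_j$ to $b_{j+1}$;*
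- *for even $j$, $x_j$ joins $a_{j-1}$ to $b_{j+2}$, and $y_j$ joins $b_j$ to $a_{j+1}$.*

*Proof.* On any interval where $T\neq\pm u$ we may write $\sigma_u^0=\|u\times T\|\cos(\theta-\alpha(t))$ with $\alpha$ smooth. In case (i), $\alpha$ is defined on $\mathbb R$, and by (2) $\alpha(t+1)+\alpha(t)$ is constant. So $\alpha(t+2)=\alpha(t)$. In the plane the positive set consists of the strips $|\theta-\alpha(t)-2\pi k|<\pi/2$. The translation $(2,2\pi)$ takes each strip to the next, which proves (i).

In case (ii), $\sigma_u^0$ vanishes on the circles $t=t_0$ and $t=t_0+1$, and has no critical zeros elsewhere. Near $t_0$,
$$\sigma_u^0=-\kappa(t_0)(t-t_0)\sin\theta+O\big((t-t_0)^2\big).$$
Together with (2), this locates the saddles. It also shows that on $(t_0,t_0+1)$ the angle $\alpha$ tends to $-\pi/2$ modulo $2\pi$ at both ends.

The total change of $\alpha$ on this interval is therefore a multiple of $2\pi$. It depends continuously on $t_0$, and so is constant. Replacing $t_0$ by $t_0+1$ replaces $u$ by $-u$, and hence by (2) replaces $\alpha$ by $\pi-\alpha$. So the total change is zero.

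Consequently the positive components over $(t_0,t_0+1)$ are strips $a_j$, $j$ odd, both of whose ends are given by $j\pi<\theta<(j+1)\pi$. By (2), those over $(t_0+1,t_0+2)$ are strips $b_j$ of the same description, with $j$ even. Since $x_j$ is identified with $(t_0+2,(j+2)\pi)$, the incidences follow. ∎

For $(\xi,\eta)\in\mathbb R^{2m}\times\mathbb R^{2m}$ and $c\in\mathbb R$, let $\Gamma(\xi,\eta,c)$ be the graph with vertices $a_j$, $b_j$ which contains
$$x_j\ \text{ if }\ (-1)^j(c-\xi_j)>0,\qquad y_j\ \text{ if }\ (-1)^{j+1}(c-\eta_j)>0 .$$
We use the convention that $[s,s']=\emptyset$ when $s>s'$.

*Definition 3.2.* The pair $(\xi,\eta)$ is *admissible* if one of the following holds.

(A) $\eta_j<\xi_j$ for all $j$, and the intervals $[\eta_j,\xi_j]$ with indices of the same parity are pairwise disjoint.

(B) The intervals $[\eta_j,\xi_j]$ are pairwise disjoint, the intervals $[\xi_j,\eta_j]$ are pairwise disjoint, and some number strictly separates the $\xi_j,\eta_j$ of even index from those of odd index.

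Both conditions are open.

**Lemma 3.3.** *If $(\xi,\eta)$ is admissible, then $\Gamma(\xi,\eta,c)$ is connected for all $c$.*

*Proof.* Call $j$ *missing* if neither $x_j$ nor $y_j$ belongs to the graph. An even $j$ is missing exactly when $c\in[\eta_j,\xi_j]$, and an odd $j$ exactly when $c\in[\xi_j,\eta_j]$. So at most one index of each parity is missing.

Suppose that no odd index is missing. Then each pair $P_j:=\{a_j,b_{j+1}\}$ is connected. Either edge of even index $j$ joins $P_{j-1}$ to $P_{j+1}$. Thus the pairs form a cycle with at most one link removed, and the graph is connected.

If an odd index is missing, then (B) holds, and $c$ lies on one side of all the $\xi_j,\eta_j$ of even index. So the graph contains either all the even $x_j$ or all the even $y_j$. Either family, together with one edge of each odd index, forms a cycle through all the vertices. Again only one link is removed. ∎

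**Lemma 3.4.** *There are smooth functions $\xi_j(t)$ with $\xi_{j+2}(t+2)=\xi_j(t)$ such that, if $\eta_j(t):=-\xi_{j+1}(t+1)$, then $(\xi(t),\eta(t))$ is admissible for every $t$.*

*Proof.* Call $(\xi,\eta)$ *standard* if $\eta_j<\xi_j$ for all $j$ and all $2m$ intervals $[\eta_j,\xi_j]$ are disjoint. We claim that any two standard pairs are joined by an admissible path.

Under (A), intervals of opposite parity may slide past each other, so we may move all the even ones to the left of all the odd ones. Then (B) allows us to transpose any two neighbors of the same parity. To do so, reverse one of them by moving its end points through each other, slide it past the other, and reverse it again. This proves the claim.

The linear isomorphism $\mu(\xi,\eta)_j:=(-\eta_{j-1},-\xi_{j-1})$ and its inverse preserve both the admissible and the standard pairs. Join a standard pair to its image by a smooth admissible path on $[0,1]$ which is constant near the ends. Extend it to $\mathbb R$ by $(\xi,\eta)(t+1)=\mu\big((\xi,\eta)(t)\big)$. Then $\xi_{j+1}(t+1)=-\eta_j(t)$ and $\xi_{j+2}(t+2)=-\eta_{j+1}(t+1)=\xi_j(t)$. ∎

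## 4. Mouths

Here we construct the piece which joins a thin tube to a convex surface, from either side. It has a logarithmic neck, as is familiar from gluing constructions for minimal surfaces.

Write points of $\mathbb R^3=\mathbb R^2\times\mathbb R$ as $(x,z)$, and light directions as $u=(w,\zeta)$. Fix either sign, and set
$$A:=\pm\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad Q(x):=\tfrac12\langle Ax,x\rangle,\qquad \omega(w):=\sqrt{2|Aw||w|+2\langle Aw,w\rangle}.$$
The function $\omega$ is even, homogeneous of degree one, and positive off the coordinate axes, and $\omega(w)\le3|w|$. Let
$$C:=\{(w,\zeta)\ne0:\zeta\le-\omega(w)\}.$$
Given a line with an arclength parameter $t$, its *$\varepsilon$-hyperboloid* is the envelope of the spheres of radius $\varepsilon\sqrt{1+t^2}$ centered on it. This is a one-sheeted hyperboloid of revolution with its waist at $t=0$.

**Proposition 4.1.** *There are numbers $0<a<R$, $z_0:=\log a$, and a positive multiple $v$ of $(1,1)$ with the following property. Let $H_\varepsilon$ be the $\varepsilon$-hyperboloid, with respect to any fixed inner product on $\mathbb R^3$, of the line through $(0,z_0)$ in the direction $(v,1)$, with its waist centered at height $z_0-4$. Then for all small $\varepsilon$ there is a smooth embedded annulus, called a mouth, which consists of*

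- *a graph $G$ over $a\le|x|\le2R$, independent of $\varepsilon$, which is continued smoothly by $z=Q(x)$ beyond its outer circle, and whose inner circle is at height $z_0$;*
- *a funnel in the cylinder $Z:=\{|x|\le a,\ z_0-5\le z\le z_0\}$, whose horizontal slices are ovals surrounding the axis of $H_\varepsilon$, and which coincides with $H_\varepsilon$ below height $z_0-3$.*

*With respect to the normal which points upward on $G$:*

(i) *if $u\notin C$, then every component of $S_u$ in the mouth meets the outer circle;*

(ii) *if $u\in C$, then every such component meets the outer circle or the lowest slice.*

*Proof.* *The graph.* Let $\chi$ be a smooth function which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $G$ be the graph of
$$g(x):=\chi(|x|/a)\,Q(x)+\big(1-\chi(|x|/R)\big)\log|x|,$$
where $a$ is small and $R$ is large. Its shadow function is $\sigma=\zeta-\langle w,\nabla g\rangle$.

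On the ring $a\le|x|\le2a$, the Hessian of $g$ differs by $O(1)$ from that of $\log|x|$, whose eigenvalues are $\pm|x|^{-2}$. On the ring $R\le|x|\le2R$ it is close to $A$. So if $w\ne0$, then $\sigma$ has no critical points in these rings. Between them
$$\sigma=\zeta-\langle Aw,x\rangle-\langle w,x\rangle/|x|^2$$
is harmonic and nonconstant. Thus $\sigma$ has no interior local maximum, and every component of $S_u\cap G$ meets $\partial G$. The last statement is trivial when $w=0$. Also, $S_u$ meets the inner circle in a connected set, since $\sigma$ is an affine function of $x$ there.

Next we show that if $u\notin C$, then a path in $S_u\cap G$ joins the two boundary circles. This is clear for $w=0$. Since $\sigma$ increases with $\zeta$, we may otherwise assume that $|w|=1$ and $-\omega(w)<\zeta\le3$.

Set $e:=(\cos\theta,\sin\theta)$. On each circle $x=se$ of the inner ring, $s\sigma$ is $C^1$-close to $-\langle w,e\rangle$ as a function of $\theta$. On each circle of the outer ring, $\sigma/s$ is $C^1$-close to $-\langle Aw,e\rangle$. These estimates are uniform in $u$. So $S_u$ meets each of these circles in a nonempty arc, and by Lemma 2.1 it meets each ring in a connected set.

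Now let the unit vector $y$ bisect the angle between $w$ and $Aw$. Along the ray $x=-sy$, between the rings,
$$\sigma=\zeta+s\langle Aw,y\rangle+\frac{\langle w,y\rangle}{s}\ \ge\ \zeta+2\sqrt{\langle Aw,y\rangle\langle w,y\rangle}=\zeta+\omega(w)>0 .$$
This gives the desired path. It follows that for $u\notin C$ every component of $S_u\cap G$ meets the outer circle.

*The funnel.* The horizontal slices of $H_\varepsilon$ are homothetic ellipses with collinear centers. Their scale is the square root of a positive quadratic polynomial in $z$. So their support function $h_\varepsilon(z,\theta)$ is convex in $z$. As $\varepsilon\to0$ it converges smoothly on $[z_0-5,z_0]\times\mathbb S^1$ to $(z-z_0)\langle v,e\rangle$.

Let $\psi$ be a smooth convex function which equals $\exp z$ for $z\ge z_0-1$ and vanishes for $z\le z_0-3$. Let $\beta\geq0$ be a smooth function which vanishes near $z_0$ and equals $1$ for $z\le z_0-1$. The funnel is the surface whose slices have support function
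$$h(z,\theta):=\psi(z)+\beta(z)h_\varepsilon(z,\theta).$$
It continues $G$ smoothly. Choose $v$ small, and then $\varepsilon$ small. On $[z_0-1,z_0]$ the first term dominates, and below that both terms are convex in $z$. Hence
$$h_{zz}\ge0,\qquad |h_z|+|h_{z\theta}|\le2a,\qquad h<a\ \text{ for } z<z_0,$$
and the slices surround the axis. In particular the mouth is embedded.

On the funnel the normal is a positive multiple of $(-e,h_z)$, so a shadow function is
$$\sigma=-\langle w,e\rangle+\zeta h_z .$$
If $u\in C$, then $\zeta\le0$, so $\sigma$ does not decrease as we descend with $\theta$ fixed. This gives (ii). If $\zeta\ge0$, then $\sigma$ does not decrease as we ascend to $G$. If $\zeta<0$ and $u\notin C$, then $|\zeta|<3|w|$. Since $a$ is small, $S_u$ then meets each slice in a nonempty arc, and Lemma 2.1 applies. So for $u\notin C$ every point of $S_u$ in the funnel is joined to $G$, which gives (i). ∎

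We need two mouths which are never both in case (ii). Define a linear map $L$ of $\mathbb R^2$ by
$$L(1,1):=k\,(1,-1),\qquad L(1,-1):=-(1,1)/k,$$
where $k>1$ is so large that $\omega(Lv)>1$. Then $L^{-1}=-L$, and $L$ maps neither coordinate axis to a coordinate axis.

The *positive mouth* is the one given by Proposition 4.1 for the standard inner product. The *negative mouth* is the image of a mouth under $(x,z)\mapsto-(Lx,z)$, with the inner product chosen so that the image of $H_\varepsilon$ is a Euclidean $\varepsilon$-hyperboloid. The roles of $C$ and $(v,1)$ for these mouths are played by
$$C_+:=C,\quad e_+:=(v,1),\qquad C_-:=\{(w,\zeta)\neq0:\zeta\ge\omega(Lw)\},\quad e_-:=(-Lv,-1).$$
Since $\omega(w)$ and $\omega(Lw)$ vanish together only at $w=0$, and $\omega(Lv)>1$, we have
$$C_+\cap C_-=\emptyset,\qquad e_\pm\in W:=\{(w,\zeta):-\omega(w)<\zeta<\omega(Lw)\}.\tag{3}$$
Note that $W$ is the complement of $C_+\cup C_-$ in $\mathbb R^3-\{0\}$.

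## 5. Arcs and canal surfaces

**Lemma 5.1.** *Let an embedded arc begin with a segment in the direction $-e_+$ and end with a segment in the direction $e_-$. By an isotopy which fixes these segments and is supported near the rest of the arc, it may be moved to a smooth unit speed arc $\gamma\colon[0,\ell]\to\mathbb R^3$ such that, for some $t_0\in(0,\ell)$,*

(i) *$\gamma'$ is constant near each end segment and near $t_0$;*

(ii) *$-\gamma'|_{[0,t_0]}$ and $\gamma'|_{[t_0,\ell]}$ traverse monotonically two disjoint smoothly embedded arcs in $W\cap\mathbb S^2$.*

*Proof.* Normalize nonvertical directions by $|w|=1$, and call $w$ the longitude and $\zeta$ the height. Over each longitude, $W$ is a nonempty open interval. The open set $W\cap-W$ contains almost every horizontal vector. So it contains a basis $f_1,f_2,f_3$ such that no two of $f_1,f_2,f_3,e_+,e_-$ have equal or opposite longitudes. Let $\Lambda\subset W$ be a smooth closed curve, graphical over the circle of longitudes, which passes through $\pm f_i$ and $e_\pm$.

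Approximating by a path in a fine lattice, we may move the arc to a polygonal one whose edges, other than the first and the last, are parallel to the $f_i$. We may assume that all three $f_i$ occur. Divide the polygon into two halves at an interior point of one of these edges.

At each vertex of the second half, the directions of the two edges are joined by a subarc of $\Lambda$ whose longitudes span less than $\pi$. Insert at that vertex a short smooth arc whose tangent traverses this subarc, and translate the later edges accordingly. Do the same in the first half, using $-\Lambda$. Restore the position of the last segment by adjusting the lengths of three edges parallel to $f_1,f_2,f_3$.

Some linear function increases strictly along each inserted arc and its two adjacent edges. So as the inserted arcs grow from length zero to a small length, we obtain an isotopy. Now (i) holds, with $t_0$ the dividing point, and both curves in (ii) lie on $\Lambda$.

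Choose a smooth function $\phi(t)$ which equals $0$ near the end segments and $1$ near $t_0$. We require that on each half $\phi'$ be nonzero exactly on one open interval, which contains the inserted arcs of that half. For small $\delta>0$, add $\delta\phi$ to the height of $-\gamma'$ on the first half, and subtract $\delta\phi$ from the height of $\gamma'$ on the second. The two prescriptions agree near $t_0$.

Each of the curves in (ii) is now smoothly parametrized by its height over $\Lambda$, and so is embedded. Apart from their distinct end points $e_\pm$, they lie on opposite sides of $\Lambda$. Finally integrate the new tangent field, and restore the last segment by a small change of speed along the same three edges. The resulting arc is $C^1$-close to the previous one, and we reparametrize it by arclength. ∎

Let $\gamma$ be such an arc, and $r>0$ be a function on $[0,\ell]$ with $|r'|<1$. The *canal surface* of radius $r$ is the union of the *meridians*
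$$\{\gamma(t)-r(t)n:\ n\in\mathbb S^2,\ \langle n,\gamma'(t)\rangle=r'(t)\}.$$
Differentiation shows that $n$ is its inward normal. Thus $S_u$ meets each meridian in a connected set. For a unit vector $u$, this set is empty exactly when
$$r'\langle u,\gamma'\rangle+\sqrt{1-r'^2}\,\|u\times\gamma'\|\le0 .$$
Let $K_t$ be the set of these $u$. If $r'(t)\ne0$, then $K_t$ is the closed cap of radius $\arcsin|r'|$ about $-\operatorname{sign}(r')\gamma'$. If $r'(t)=0$, then $K_t=\{\pm\gamma'\}$.

**Lemma 5.2.** *There is a smooth function $\varrho>0$ such that, for small $\varepsilon$, the canal surface of radius $\varepsilon\varrho$ has the following properties. Over the end segments it agrees with the $\varepsilon$-hyperboloids whose waists are centered at $\gamma(0)$ and $\gamma(\ell)$. For each $u\in\mathbb S^2$, the set $I_u:=\{t\in(0,\ell):u\in K_t\}$ is connected, and it is empty if $u\notin W$.*

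*Proof.* Choose $t_1<t_2<t_0$ so that $\gamma'$ is constant on $[0,t_1]$ and $[t_2,t_0]$, with $t_1$ beyond the first segment. Set $\varrho:=\sqrt{1+t^2}$ on that segment. Continue it so that $\varrho'$ is positive on $(0,t_0)$, nondecreasing on $[0,t_1]$, constant on $[t_1,t_2]$, and nonincreasing on $[t_2,t_0]$, vanishing to infinite order at $t_0$. Do the same starting from the other end. The two constant slopes can be any sufficiently large numbers, so we may match the values at $t_0$.

For small $\varepsilon$, the caps belonging to the two halves lie in disjoint neighborhoods, contained in $W$, of the two arcs of Lemma 5.1(ii). The set $K_{t_0}$ consists of one end point of each arc. So it suffices to consider one half, say the first.

A sufficiently small cap meets a compact smoothly embedded arc in a connected set, and the radius of $K_t$ is constant on $[t_1,t_2]$. Hence $I_u\cap[t_1,t_2]$ is connected. The caps are concentric and growing on $(0,t_1]$, and concentric and shrinking on $[t_2,t_0]$. So $I_u$ is connected. ∎

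## 6. Proof of Theorem 1.1

We may assume that the given map $f(t,s)$ is smooth and defined on $\mathbb R/2\mathbb Z\times\mathbb R/\mathbb Z$. Identify this torus with $M_m$ by $s=(\theta-\pi t)/(2\pi m)$. We choose in turn a large integer $K$, a small $r>0$, a large $m$, and a small $\varepsilon>0$.

*The core.* Divide $\mathbb R$ into the intervals $J=[i/K,(i+1)/K]$. Choose an embedding $T$ satisfying (1) which, on each $J$, passes within $1/200$ of each of the six unit vectors along the coordinate axes. It may be obtained from a great circle by a diffeomorphism of $\mathbb S^2$ which commutes with the antipodal map. Indeed these diffeomorphisms act transitively on finite sequences, of a given length, of points no two of which are equal or antipodal. Since $T$ is not a great circle, $\tau\not\equiv0$.

On each $J$ choose smooth functions $\beta_1,\dots,\beta_6\ge0$, supported in its interior and of integral $1$, so that the vectors $v_k:=\int\beta_kT$ lie within $1/100$ of those six vectors. Make these choices $2$-periodic. There is then a relation $\sum\lambda_kv_k=0$ with $1/2\le\lambda_k\le2$.

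Let $\vartheta$ be a smooth function which vanishes near $0$ and satisfies $\vartheta(\theta+\pi)=\vartheta(\theta)+\pi$. On $M_m$ set
$$g(t,\theta):=f\Big(t,\frac{\vartheta(\theta)-\pi t}{2\pi m}\Big).$$
Then $g-f=O(1/m)$, and $g$ is independent of $\theta$ near the lines $\theta\in\pi\mathbb Z$. Its derivatives are bounded uniformly in $m$, and those involving $\theta$ are $O(1/m)$.

For each $J$, the vector
$$g\big(\tfrac{i+1}K,\theta\big)-g\big(\tfrac iK,\theta\big)-\int_JT$$
is $O(1/K)$, with a constant depending only on $f$. Express it in terms of three nearly orthonormal $v_k$, and add a constant multiple of the above relation. This writes it as $\sum c_k(\theta)v_k$, where the $c_k$ are smooth, positive, and $O(1/K)$. Set
$$\rho:=1+\sum c_k(\theta)\beta_k(t)\ \text{ on }J,\qquad \gamma(t,\theta):=g(0,\theta)+\int_0^t\rho\,T .$$
Then $\gamma=g$ whenever $t\in\mathbb Z/K$. So $\gamma$ is well defined on $M_m$, and $\gamma-g=O(1/K)$, again with a constant depending only on $f$. For fixed $K$, the map $\gamma$ shares the properties just listed for the derivatives of $g$, and is independent of $\theta$ near $\pi\mathbb Z$.

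*The tube.* Take $r<1/(2\max\kappa)$ and set $F:=\gamma+r\nu$. This is as close to $f$ as we wish, and
$$F_t=(\rho-r\kappa\sin\theta)\,T-r\tau\,\nu_\theta,\qquad F_\theta=r\nu_\theta+\gamma_\theta .\tag{4}$$
The vectors $T,\nu_\theta,\nu$ are orthonormal. So for large $m$, $F$ is an immersion whose normal $n$ satisfies $\|n-\nu\|_{C^3}=O(1/m)$. Further, $n=\nu$ near the lines $\theta\in\pi\mathbb Z$.

Apply Lemma 2.2 to the family $\sigma^0_{T(t_0)}$ to obtain a $\delta$ which is independent of $m$ and $t_0$. Choose $\lambda_0\in(0,1)$ so that $\|\sigma^0_u-\sigma^0_{T(t_0)}\|_{C^3}<\delta/2$ for all
$$u=\cos\lambda\,T(t_0)+\sin\lambda\,B(t_0),\qquad|\lambda|\le\lambda_0 .\tag{5}$$
The remaining unit vectors stay a positive distance from $T$. So Lemma 2.2 applies to their functions $\sigma_u^0$ with a uniform constant $\delta'$, also independent of $m$. Fix $m$ so large that $\|n-\nu\|_{C^3}<\min\{\delta/2,\delta'\}$. By Lemma 3.1(i), if $u$ is not of the form (5), then $S_u$ is connected, for $F$ and for every sufficiently small smooth perturbation of $F$.

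*The perturbation.* Let $\xi_j,\eta_j$ be as in Lemma 3.4. We claim that there is a smooth function $\phi$ on $M_m$ whose gradient along the surface satisfies
$$\langle\nabla\phi,T(t)\rangle=(-1)^j\xi_j(t)\quad\text{at }(t,j\pi).\tag{6}$$
The lines $\theta\in\pi\mathbb Z$ form two disjoint closed curves in $M_m$, and by Lemma 3.4 the right side of (6) is well defined on them. By (4), the equation reads
$$\phi_t+\tau\phi_\theta=(-1)^j\rho\,\xi_j .$$
Since $\tau\not\equiv0$, we may prescribe $\phi_\theta$ along each closed curve so that the resulting $\phi_t$ has integral zero. Integrating along the curves and extending gives $\phi$.

Now set $F_\varepsilon:=F+\varepsilon\phi n$. Its normal is $n_\varepsilon=n-\varepsilon\nabla\phi+O(\varepsilon^2)$. Let $u$ be as in (5).

At $x_j$ and $y_j$ both partial derivatives of $n=\nu$ are parallel to $N(t_0)$, and so are orthogonal to $u$. These points are therefore nondegenerate critical points of $\langle n,u\rangle$, with values $(-1)^j\sin\lambda$ and $(-1)^{j+1}\sin\lambda$. At the same points $\nabla\phi$ is orthogonal to $B(t_0)$. Hence by (6), (1), and the definition of $\eta_j$, the nearby critical values of $\langle n_\varepsilon,u\rangle$ are
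$$(-1)^j\,\varepsilon\cos\lambda\,\big(c-\xi_j(t_0)+O(\varepsilon)\big),\qquad(-1)^{j+1}\,\varepsilon\cos\lambda\,\big(c-\eta_j(t_0)+O(\varepsilon)\big).$$
Here $c:=\tan\lambda/\varepsilon$, and the errors are uniform in $t_0$ and $\lambda$.

So the graph of Lemma 2.2 is $\Gamma(\xi',\eta',c)$, where $(\xi',\eta')$ is within $O(\varepsilon)$ of $(\xi(t_0),\eta(t_0))$. The path $(\xi,\eta)$ is periodic, and admissibility is an open condition. Thus for small $\varepsilon$ the pair $(\xi',\eta')$ is always admissible, and $S_u$ is connected by Lemma 3.3. So $F_\varepsilon$ has connected shadows.

*The regular homotopy class.* By the Smale–Hirsch theorem [9], the class of an immersed torus is determined by the homotopy class of its coordinate frame, viewed as a map to $SO(3)$. Since $\pi_2(SO(3))=0$, this is in turn determined by the induced homomorphism $\mathbb Z^2\to\pi_1(SO(3))=\mathbb Z_2$.

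By (4), the frame of $F$ is homotopic to $(T,\nu_\theta)$, which is $(T,N)$ rotated about $T$ through the angle $-\theta$. Along the $s$-circle, i.e., the period $(0,2\pi m)$, its class is $m$ modulo $2$. Since $T$ is isotopic to a great circle, the loop $(T,N)$ is nontrivial. So along the $t$-circle, i.e., the period $(2,2\pi)$, the class is $1+1=0$.

Every homomorphism $\mathbb Z^2\to\mathbb Z_2$ kills a primitive element. So we may choose the coordinates at the outset with the $t$-circle in the kernel of the prescribed homomorphism, and then take $m$ of the required parity. ∎

## 7. Proof of Theorem 1.2

By a pair of *poles* of an immersion we mean a nondegenerate local maximum and a nondegenerate local minimum of a height function, with opposite normals and distinct images. On an embedded surface, the absolute extrema of a generic height function are poles.

**Proposition 7.1.** *Let an immersion with connected shadows have a pair of poles. Then arbitrarily small disks about the poles may be replaced by an annulus, so that the new immersed surface is oriented and has connected shadows. If the surface is embedded, the new one may be chosen embedded and isotopic to the result of attaching a handle along any given arc.*

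*Proof.* Denote the surface by $M$, and let the height function be $z$. In the embedded case choose $n$ to point away from the side which contains the arc. Label the poles so that $n(p_\pm)=(0,0,\pm1)$. Choose the sign of $A$ in Section 4 to be that of the Hessian of $z$ at $p_+$.

*Normalization.* Suppose that $A$ is positive; the other case is symmetric. Near $p_+$ the surface is the graph, over a small disk, of a function with positive definite Hessian and minimum value $0$ at the origin. Replace this function by its smoothed maximum with $cQ+c'$, for small $c,c'>0$. The result has positive definite Hessian, equals $cQ+c'$ near the origin, and is unchanged near the boundary.

The old and new gradient maps are embeddings of the disk which agree near its boundary, so they have the same image. The two Gauss maps therefore differ by a diffeomorphism, and the shadows remain connected. In the same way, and with the same $c$, make $M$ coincide near $p_-$ with a translate of $z=-cQ(L^{-1}x)$.

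Now apply the map $(x,z)\mapsto(x/d,\,z/(cd^2))$ with $d$ small. Then $M$ contains translates of arbitrarily large pieces of $z=Q(x)$ and $z=-Q(L^{-1}x)$. In the embedded case the rest of $M$ is far from their vertices. So we may replace two disks $D_\pm$ about $p_\pm$ by translates of the positive and negative mouths.

Let $M_0$ be the complement in $M$ of the interiors of $D_\pm$. On $\partial D_\pm$ a shadow function is an affine function on an ellipse, so $S_u\cap\partial D_\pm$ is connected. Any path in $S_u$ between points of $M_0$ may thus be rerouted around the disks. Hence $S_u\cap M_0$ is connected.

*The handle.* In the embedded case, temporarily replace each funnel by the flat disk spanning its first slice. This gives a surface which is isotopic to $M$ and independent of $\varepsilon$. Carry the given arc along this isotopy. Since the surface is connected, we may then slide the ends of the arc so that they follow the axes of the mouths, from the level corresponding to $z_0$ to that corresponding to $z_0-6$. We may also arrange that the arc otherwise avoids the two copies of the cylinder $Z$. In the immersed case take any embedded arc with these ends.

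The part of the arc between the two waists starts in the direction $-e_+$ and ends in the direction $e_-$. Apply Lemmas 5.1 and 5.2 to this part, and let $\Sigma$ be the canal surface over $(0,\ell)$. Near its ends $\Sigma$ coincides with the mouths, with the same normal, and it contains their last slices.

So $M_0$, the two mouths, and $\Sigma$ form a smooth closed oriented immersed surface. In the embedded case, for small $\varepsilon$, the funnels and $\Sigma$ form the lateral boundary of a tubular neighborhood of the arc. The new surface is then embedded and has the required isotopy class.

*The shadows.* It remains to join each point of $S_u$ to $M_0$ within $S_u$.

Suppose that $u\in W$. By Proposition 4.1(i), this can be done for points of either mouth. By Lemma 5.2, each component of $(0,\ell)-I_u$ reaches an end of $(0,\ell)$. So by Lemma 2.1 each point of $S_u\cap\Sigma$ is joined to one of the mouths.

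Suppose that $u\in C_+$. Then $I_u$ is empty, so $S_u\cap\Sigma$ is connected and meets the negative mouth. By (3), $u\notin C_-$. So all points of $S_u$ in the negative mouth, and hence all those in $\Sigma$, are joined to $M_0$. By Proposition 4.1(ii), each point of $S_u$ in the positive mouth is joined to $M_0$ or to $\Sigma$. The case $u\in C_-$ is symmetric. ∎

By Alexander's theorem [1], an embedded sphere is isotopic to a round one. So the first assertion of Theorem 1.2 follows from Proposition 7.1 by induction on the number of handles, each arc being carried along by the ambient isotopy of the previous step.

If a surface bounds a handlebody in $\mathbb S^3=\mathbb R^3\cup\{\infty\}$, compress it along a complete system of meridian disks which avoid $\infty$. This yields a sphere, from which the surface is recovered by attaching handles. Every embedded torus in $\mathbb S^3$ bounds a solid torus [1]. So we have (i).

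By Fox's theorem [3], a compact domain with connected boundary in $\mathbb S^3$ is homeomorphic, and hence diffeomorphic [11], to the complement of the interior of a handlebody in $\mathbb S^3$. Placing $\infty$ inside this handlebody and applying (i) gives (ii). ∎

## 8. Proof of Theorem 1.3

An immersion $f$ of a closed oriented surface $M$ defines a quadratic form $q_f\colon H_1(M;\mathbb Z_2)\to\mathbb Z_2$ which refines the intersection form. Its value on a simple closed curve is the number of full twists, modulo $2$, of an immersed band about the curve. We use Pinkall's classification [12]: if $q_f$ and $q_{f'}$ have the same Arf invariant, then $f$ is regularly homotopic to $f'\circ\Phi$ for some diffeomorphism $\Phi$ of $M$.

Connectedness of the shadows is unaffected by $\Phi$, and the round sphere settles genus zero. So it is enough to realize both Arf invariants in each genus $g\ge1$.

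For $g=1$ they are realized by the tori $F_\varepsilon$ of Section 6. By (4), for large $m$ and small $\varepsilon$ these satisfy $\langle(F_\varepsilon)_{\theta\theta},n_\varepsilon\rangle<0$ everywhere. Hence $n_\varepsilon=u$ at a maximum of $\langle F_\varepsilon,u\rangle$, and $n_\varepsilon=-u$ at a minimum. So $g-1$ generic directions yield $g-1$ disjoint pairs of poles. Applying Proposition 7.1 to these pairs in turn gives an immersion of genus $g$ with connected shadows.

Each new handle adds to the quadratic form an orthogonal summand of rank two, which contains the class of a meridian of the canal surface. A band about that meridian is untwisted, so the form vanishes on this class, and the summand has Arf invariant zero. Thus the resulting surface has the Arf invariant of the torus we started with. ∎

*Question 8.1.* Does Theorem 1.1 hold in every positive genus? Is every closed embedded surface isotopic to one with connected shadows? Our method does not reach embedded surfaces of positive genus whose compressing disks all have separating boundary.
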